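\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\DeclareMathOperator{\orb}{orb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\FF{\mathbb{F}}
\def\PP{\mathbb{P}}
\def\GG{\mathbb{G}}
\def\Aff{\mathbb{A}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\Fr{\mathsf{F}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}

\title[Varieties whose \'etale fundamental group is a free product]
{Quasi-projective varieties whose \'etale fundamental group is a free product}
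\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cogolludo-Agust\'in and Elduque proved that an open smooth complex surface whose fundamental group is an infinite free product of cyclic groups maps onto an orbifold curve with the same group. We extend this to every algebraically closed field, every dimension and arbitrary free factors, assuming only that the maximal pro-$\Sigma$ quotient of the \'etale fundamental group splits, for some set of primes $\Sigma$ not containing the characteristic $p$. We also treat the sets containing $p$. For the pro-$p$ group of a projective variety the theorem persists, with one dihedral exception, and non-cyclic factors appear. For larger sets there is no splitting at all. In particular, the \'etale fundamental group of a smooth variety in positive characteristic is never a free product. The proofs rest on an algebraic criterion for the existence of maps to curves, which also gives an \'etale version of the Gromov--Schoen theorem on amalgams.
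\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Goals and motivation}
Serre asked which groups occur as fundamental groups of smooth algebraic varieties. We study this question for free products, in the \'etale setting and in any characteristic, and we describe the geometry behind the free products that occur.

Over $\CC$, an early example is Zariski's sextic $f_2^3+f_3^2=0$, whose complement has the free product of the cyclic groups of orders $2$ and $3$ as its fundamental group. This is explained by the pencil $[f_2^3:f_3^2]$ and its two multiple fibers. Cogolludo-Agust\'in and Elduque \cite[Theorem 1.3]{CE} showed that such an explanation always exists. If the complement of a curve in a smooth complex projective surface has an infinite free product of cyclic groups as its fundamental group, then it has a map onto a curve which induces an isomorphism with the orbifold group of that curve. In \cite{CE2} they realized in the same way the epimorphisms with finitely generated kernel onto curve orbifold groups of negative Euler characteristic. Earlier, Biswas and Mj \cite{BM} had proved that the factors of a quasi-projective free product are free products of cyclic groups, provided that they have enough subgroups of finite index. In the compact K\"ahler case, free products were excluded by Gromov \cite{Gr}, and amalgams were related to fibrations by Gromov and Schoen \cite{GS}.

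These results concern the discrete fundamental group, and they depend on Hodge theory or on harmonic maps. In characteristic $p$, Arapura \cite{Ar} proved that the prime-to-$p$ fundamental group of a smooth \emph{projective} variety is not a free product. For open varieties free products do occur, and the problem is to construct the map to a curve.

Throughout, $k$ is an algebraically closed field of characteristic $p\geq0$, varieties are integral and quasi-projective over $k$, and $\pi_1$ is the \'etale fundamental group. We fix a non-empty set of primes $\Sigma$. We write $G^\Sigma$ for the maximal pro-$\Sigma$ quotient of $G$, $\amalg$ for the free product of pro-$\Sigma$ groups, $\Fr_r$ for the free pro-$\Sigma$ group of rank $r$, and $C_m$ for the cyclic group of order $m$. A free product is \emph{non-trivial} if it has two non-trivial factors.

We begin with two consequences of our results. The first should be compared with \cite[Corollary 1.1]{CE}.

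\begin{cor}\label{cor:plane}
Let $D=\{h=0\}\subset\PP^2$, with $h$ irreducible, and let $p\notin\Sigma$. If $\pi_1(\PP^2\setminus D)^\Sigma$ is a non-trivial free product, then $h^e=f^a+g^b$ for some coprime forms $f,g$ and some integers $a,b\geq2$ and $e\geq1$. If $k=\CC$, then moreover $e=1$ and the group is $C_a\amalg C_b$.
\end{cor}

The second shows that free products disappear once covers of degree divisible by $p$ are taken into account, even tame ones.

\begin{thm}\label{thm:never}
Let $U$ be a smooth variety in characteristic $p>0$. Neither $\pi_1(U)$ nor the tame fundamental group $\pi_1^t(U)$ is a non-trivial free product of profinite groups.
\end{thm}

\subsection*{Overview of the main results}
An \emph{admissible map} is a surjective morphism $F:U\to S$ from a normal variety to a smooth curve such that $k(S)$ is algebraically closed in $k(U)$. Let $N_F\subset\pi_1(U)$ be the image of the fundamental group of its geometric generic fiber. The quotient $\pi_1^{\orb}(F)=\pi_1(U)/N_F$ classifies the covers of $S$ with ramification bounded by the multiple fibers of $F$ (Section~\ref{sec:orb}). We denote the projection by $F_*$.

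\begin{thm}\label{thm:main}
Let $U$ be a smooth variety, and suppose that $\Pi=\pi_1(U)^\Sigma$ is a non-trivial free product or is isomorphic to $\Fr_1$. If $\Sigma=\{p\}$, suppose also that $U$ is projective and that $\Pi$ is neither $\Fr_1$ nor $C_2\amalg C_2$. Then there is an admissible map $F:U\to S$, unique up to an isomorphism of $S$, such that
\[
F_*:\Pi\longrightarrow\pi_1^{\orb}(F)^\Sigma
\]
is an isomorphism. Moreover, one of the following holds.
\begin{enumerate}
\item[(i)] $p\notin\Sigma$, the curve $S$ has genus $g$ and $n+1\geq1$ punctures, and
\[
\Pi\cong\Fr_{2g+n}\amalg C_{m_1}\amalg\dots\amalg C_{m_s},
\]
where the $m_i$ are the $\Sigma$-parts of the multiplicities of the multiple fibers of $F$.
\item[(ii)] $\Sigma=\{p\}$, the curve $S$ is projective of $p$-rank $\gamma$, and
\[
\Pi\cong\Fr_\gamma\amalg I_1\amalg\dots\amalg I_s,
\]
where the $I_i$ are finite $p$-groups, namely the inertia groups at the multiple fibers.
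\end{enumerate}
In particular, the case $\{p\}\subsetneq\Sigma$ does not occur. Conversely, all the groups in \textup{(i)} and \textup{(ii)} are realized.
\end{thm}

For $k=\CC$ this recovers the map and the isomorphism of \cite[Theorem 1.3]{CE}, now from a hypothesis on finite quotients alone (Corollary~\ref{cor:complex}). The extra assumptions for $\Sigma=\{p\}$ cannot be dropped (Example~\ref{ex:sharp}).

The map $F$ is provided by our second main result, which applies to quotients of $\pi_1(U)$ and makes no assumption on the kernel. For a profinite group $G$ and a prime $\ell$, set $b_\ell(G)=\dim\Hom(G,\QQ_\ell)$.

\begin{thm}\label{thm:pencil}
Let $U$ be a normal variety and let $\rho:\pi_1(U)\to\Delta$ be an epimorphism onto an infinite, finitely generated profinite group. Suppose that there are a prime $\ell$ and a constant $c>0$ such that
\[
b_\ell(H)\geq c\,[\Delta:H]
\]
for all open subgroups $H$ of some open subgroup $\Delta_0\subset\Delta$. If $\ell=p$, suppose that $U$ is projective. Then there is a unique admissible map $F:U\to S$ such that $\rho(N_F)$ is finite.
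\end{thm}

It has the following analogue of the Gromov--Schoen theorem as a consequence.

\begin{cor}\label{cor:amalgam}
Let the pro-$\Sigma$ group $\Delta=G_1\amalg_{G_0}G_2$ be the amalgamated free product of closed subgroups with $[G_1:G_0]\geq2$ and $[G_2:G_0]\geq3$. Let $U$ be a normal variety, projective if $\Sigma=\{p\}$. For every epimorphism $\rho:\pi_1(U)\to\Delta$ there is an admissible map $F:U\to S$ with $\rho(N_F)\subset G_0$.
\end{cor}

Both statements are proved in Section~\ref{sec:pencils}. The idea is that a map to an abelian variety with image of dimension at least two produces, on suitable covers, nef and big divisors of very small relative degree. Such a divisor carries all of the first homology of the cover, so this homology cannot grow linearly. Dividing a polarization by passing to covers is the device of Pardini's proof of the Severi inequality \cite{Pa}. The difficulty is that the towers given by $\rho$ need not be of this kind. For $\ell\neq p$ we enlarge them by means of the Galois action, which Esnault and Kerz \cite{EK} used to study $\ell$-adic jump loci, and then approximate an $\ell$-adic endomorphism by small rational ones. For $\ell=p$ we pass to a Zariski closure in the Picard variety and count torsion points, as Raynaud \cite{Ra} and Tamagawa \cite{Ta2} did for curves. This step is close in spirit to the generic vanishing theorem of \cite{HP}.

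Theorems~\ref{thm:main} and~\ref{thm:never} are proved in Section~\ref{sec:main}. The exclusion of $\{p\}\subsetneq\Sigma$ uses Tamagawa's reconstruction of the cusps of a curve \cite{Ta1,Ta2}. Section~\ref{sec:app} contains the applications to complex varieties and plane curves.

\begin{rem}
Two natural extensions are not proved here. We do not know whether linear growth along a single cofinal chain of normal subgroups suffices in Theorem~\ref{thm:pencil}. Nor do we treat $\pi_1^t(U)^\Sigma$ when $\Sigma$ lies strictly between $\{p\}$ and the set of all primes.
\end{rem}

\section{Preliminaries}

Subgroups of profinite groups are closed, homomorphisms are continuous, and generation is topological. We write $b_\ell(U)=b_\ell(\pi_1(U))$. This number is finite if $\ell\neq p$ or if $U$ is projective. A dominant morphism of normal varieties induces a homomorphism of fundamental groups with open image.

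\subsection{Admissible maps}
Let $U$ be a normal variety, and fix an algebraic closure $\bar K$ of $K=k(U)$. For an intermediate field $L$, put $G_L=\Aut(\bar K/L)$. Then $\pi_1(U)$ is a quotient of $G_K$. If $F:U\to S$ is admissible and $E\subset\bar K$ is the algebraic closure of $k(S)$, then $N_F$ is the image of $G_{KE}$, and it is normal. Every non-constant morphism from $U$ to a curve factors through an admissible map.

The next lemma allows us to look for $F$ on an alteration.

\begin{lemma}\label{lem:descent}
Let $\rho:\pi_1(U)\to\Delta$ be an epimorphism onto an infinite profinite group. Let $U'\to U$ be a dominant, generically finite morphism of normal varieties, and let $F':U'\to S'$ be an admissible map such that $N_{F'}$ has finite image in $\Delta$. Then there is a unique admissible map $F:U\to S$ such that $\rho(N_F)$ is finite.
\end{lemma}

\begin{proof}
Call an algebraically closed field $k\subset E\subset\bar K$ of transcendence degree one \emph{good} if $\rho(G_{KE})$ is finite. The algebraic closure of $k(S')$ is good.

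Suppose that $E_1\neq E_2$ are good. Choose $t_i\in E_i\setminus k$ and put $L=K(t_1,t_2)$. The restriction $G_L\to\Aut(E_1/k(t_1))$ has kernel $G_{LE_1}$. The fields $E_1$ and $E_2(t_1)$ are linearly disjoint over $k(t_1)$, and $LE_2$ is finitely generated over $E_2(t_1)$. Hence $LE_2\cap E_1$ is finite over $k(t_1)$, and the restriction of $G_{LE_2}$ is open. So $G_{LE_1}G_{LE_2}$ is an open subgroup of $G_K$ with finite image in $\Delta$, which is absurd.

Thus there is exactly one good field $E$, and $G_K$ preserves it. The minimal polynomial over $K$ of an element of $E\setminus k$ has its roots, and so its coefficients, in $E$. Therefore $K\cap E$ is the function field of a smooth projective curve $\bar S$. It is algebraically closed in $K$, and it defines a rational map $F:U\dashrightarrow\bar S$.

It remains to see that $F$ is a morphism, since we can then take $S=F(U)$. Let $\hat U$ be the normalization of its graph. If $F$ is not a morphism, then by Zariski's main theorem some fiber of $\hat U\to U$ contains a curve $Z$ dominating $\bar S$. The finite quotients of $\Delta/\rho(G_{KE})$ give covers $S_1\to\bar S$ of unbounded degree such that the normalization $U_1$ of $U$ in $K\,k(S_1)$ is \'etale over $U$. The normal variety $\hat U\times_UU_1$ maps to $S_1$ over $\bar S$ and contains a copy of $Z$. Hence $\deg(S_1/\bar S)\leq\deg(Z/\bar S)$, a contradiction.
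\end{proof}

\subsection{Orbifold fundamental groups}\label{sec:orb}
Let $F:U\to S$ be admissible. The \emph{multiplicity} $e_P$ of the fiber over $P\in S$ is the greatest common divisor of the coefficients of $F^*(P)$. The extension $K/k(S)$ is separable, since $k(S)$ has transcendence degree one over a perfect field and is algebraically closed in $K$. So $T=\{P\mid e_P>1\}$ is finite.

By definition, $\pi_1^{\orb}(F)^\Sigma=\Gal(M/k(S))$, where $M$ is the union of the finite Galois $\Sigma$-extensions of $k(S)$ whose compositum with $K$ defines an \'etale cover of $U$. Let $I_P$ be an inertia group of $M/k(S)$ at $P$.

\begin{lemma}\label{lem:orb}
Put $\Gamma=\pi_1^{\orb}(F)^\Sigma$.
\begin{enumerate}
\item For $P\in S$, the group $I_P$ is finite of order dividing $e_P$.
\item If $H\subset\Gamma$ is a small enough open normal subgroup, and $S_H\to S$ is the corresponding finite cover, then $H=\pi_1(S_H)^\Sigma$.
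\item If $p\notin\Sigma$, $U$ is smooth and $S$ is affine, then $\Gamma$ is the group in Theorem~\ref{thm:main}\textup{(i)}.
\item If $\Sigma=\{p\}$ and $S$ is projective, then $\Gamma$ is the group in Theorem~\ref{thm:main}\textup{(ii)}.
\end{enumerate}
\end{lemma}

\begin{proof}
The valuation attached to a component of $F^*(P)$ is unramified in $KM$. So (1) follows from the multiplicativity of ramification indices.

Let $H$ meet all the $I_P$, $P\in S$, trivially. Then $M$ is contained in the maximal pro-$\Sigma$ extension $M'$ of $k(S_H)$ unramified over $S_H$. But $M'$ is Galois and pro-$\Sigma$ over $k(S)$, and its finite subextensions give \'etale covers of $U$. Hence $M=M'$, which is (2). In particular, a pro-$\Sigma$ Galois extension of $k(S)$ containing $M$, with the same inertia groups over $S$, equals $M$. So $\Gamma$ is obtained from $\pi_1(S\setminus T)^\Sigma$ by killing, for each $P\in T$, the kernel of the map from the inertia group at $P$ to $I_P$.

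In case (3), $\pi_1(S\setminus T)^\Sigma$ is free on generators of the inertia groups at $T$ and $2g+n$ further elements \cite[XIII, 2.12]{SGA}. This gives the decomposition, with cyclic factors $I_P$. It also gives a Galois $\Sigma$-cover of $S$ whose ramification index at each $P$ is the $\Sigma$-part of $e_P$. By Abhyankar's lemma and purity, this cover induces an \'etale cover of $U$. Hence $|I_P|$ is the $\Sigma$-part of $e_P$.

In case (4), let $K_P$ be the completion of $k(S)$ at $P$. By Artin--Schreier theory, $H^2(-,\FF_p)$ vanishes on $S$ and on $S\setminus T$. So $\pi_1(S\setminus T)^\Sigma$ is a free pro-$p$ group, and the sequence
\[
0\to H^1(S,\FF_p)\to H^1(S\setminus T,\FF_p)\to\bigoplus_{P\in T}H^1(K_P,\FF_p)\to0
\]
is exact. Sending a basis of $\Fr_\gamma$ to elements dual to a basis of $H^1(S,\FF_p)$, we get a homomorphism
\[
\Fr_\gamma\amalg\coprod_{P\in T}\Gal(K_P^{\rm sep}/K_P)^\Sigma\longrightarrow\pi_1(S\setminus T)^\Sigma
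\]
which is bijective on $H^1(-,\FF_p)$. It is an isomorphism because its target is free (compare \cite{Ka}). Passing to the quotient gives (4).
\end{proof}

\subsection{Free products}
We say that a pro-$\Sigma$ group \emph{has a free generator} if it is isomorphic to $\Fr_1\amalg H'$ for some $H'$, possibly trivial.

\begin{lemma}\label{lem:kurosh}
If a pro-$\Sigma$ group has a free generator, then so do its open subgroups. Every non-trivial free product has an open subgroup with a free generator.
\end{lemma}

\begin{proof}
Let $H$ be open in $G=G_1\amalg G_2$. By the Kurosh theorem \cite[Theorem 9.1.9]{RZ}, $H$ is the free product of its intersections with certain conjugates of the $G_i$, one for each double coset, and of a free group of rank
\[
1+[G:H]-|H\backslash G/G_1|-|H\backslash G/G_2|.
\]
Open subgroups of $\Fr_1$ are isomorphic to $\Fr_1$, which gives the first claim. The rank is positive if $H$ is normal and contains neither factor, which gives the second.
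\end{proof}

\subsection{Albanese varieties and homology of covers}
Let $X$ be a smooth projective variety and $\alpha:X\to A$ its Albanese map. The homomorphism $\pi_1(X)^{\rm ab}\to\pi_1(A)$ is onto with finite kernel, its $p$-part included \cite{KL}. So every homomorphism $\pi_1(X)\to\ZZ_\ell$ comes from $A$.

The following estimate is the geometric input of the paper.

\begin{lemma}\label{lem:small}
Let $a:X\to B$ be a morphism to an abelian variety with $\dim a(X)\geq2$, and fix a norm on $\End(B)\otimes\RR$. There is a constant $C$ with the following property. Let $\pi:Y\to X$ be a connected \'etale cover of degree $d$, and let $u\in\End(B)\otimes\QQ$ be invertible with $\|u\|\leq1$. Suppose that there is a morphism $a':Y\to B$ with $Na'=(Nu)\circ a\circ\pi$, for some $N\geq1$ such that $Nu\in\End(B)$. Then, for every prime $\ell$,
\[
\dim H^1(Y,\FF_\ell)\leq2+C\|u\|^2d.
\]
\end{lemma}

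\begin{proof}
A general complete intersection surface in $X$ is smooth, its fundamental group maps onto $\pi_1(X)$, and $a$ is generically finite on it. So we may assume that $X$ is a surface. Fix very ample divisors $\Theta$ on $X$ and $L$ on $B$. The function $v\mapsto\Theta\cdot a^*v^*L$ on $\End(B)$ extends to a quadratic form $q$ on $\End(B)\otimes\RR$.

Choose $Z\in|a'^*L|$. It is nef, $Z^2>0$ because $a'$ is generically finite, and $Z\cdot\pi^*\Theta=d\,q(u)$. By the Hodge index theorem, an effective nef divisor of positive square has connected support. This applies to the preimage of $Z$ in every connected \'etale cover of $Y$. Hence $\pi_1(Z_0)\to\pi_1(Y)$ is onto, where $Z_0=Z_{\rm red}$, and
\[
\dim H^1(Y,\FF_\ell)\leq\dim H^1(Z_0,\FF_\ell)\leq2p_a(Z_0)=2+Z_0^2+K_Y\cdot Z_0.
\]
We have $Z_0\cdot\pi^*\Theta\leq d\,q(u)$. The Hodge index theorem gives $Z_0^2\leq d\,q(u)^2$. If $\kappa>0$ is such that $\kappa\Theta-K_X$ is ample, then $K_Y\cdot Z_0\leq\kappa\,d\,q(u)$. The estimate follows.
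\end{proof}

\section{Existence of admissible maps}\label{sec:pencils}

We first deal with cyclic towers of projective varieties. In characteristic zero, statements of this type belong to the Hodge theory of cohomology jump loci; see \cite{Ar0}.

\begin{thm}\label{thm:tower}
Let $X$ be a smooth projective variety, $\ell$ any prime, and $\chi:\pi_1(X)\to\ZZ_\ell$ an epimorphism. Let $X_n\to X$ be the associated cyclic cover of degree $\ell^n$. If $b_\ell(X_n)$ is unbounded, then there is an admissible map $F:X\to S$ with $\chi(N_F)=0$.
\end{thm}

It is enough to find a morphism $a:X\to B$ to an abelian variety such that $\dim a(X)\leq1$ and $\chi$ vanishes on the kernel of $a_*:\pi_1(X)\to\pi_1(B)$. Indeed, $a$ is then non-constant, and it factors through an admissible map with the required property.

\subsection{Proof of Theorem~\ref{thm:tower} for $\ell\neq p$}
We use two known results. Let $T$ be a free $\ZZ_\ell$-module of finite rank, and let $\widehat T$ be its group of characters of finite order with values in $\bar\QQ_\ell^*$. A \emph{flat} is a coset in $\widehat T$ of a subgroup $\widehat{T/T_0}$, where $T_0$ is a direct summand of $T$.
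\begin{itemize}
\item (Monsky \cite[Theorem 2.6]{Mo}.) The set of zeros in $\widehat T$ of an ideal of $\ZZ_\ell[[T]]$ is a finite union of flats.
\item (Tate, Zarhin, Mori, Faltings; see \cite{Tate}, \cite{Za}, \cite[Chapter VI]{FW}.) If $A$ is an abelian variety over a finitely generated field of characteristic different from $\ell$, then the Galois module $T_\ell A\otimes\QQ_\ell$ is semisimple, and its endomorphism algebra is $\End(A)\otimes\QQ_\ell$.
\end{itemize}

Let $A$ be the Albanese variety of $X$ and $T=T_\ell A$. We regard $\chi$ as a linear form on $T$, and we set
\[
J=\{\xi\in\widehat T\mid H^1(\pi_1(X),\xi)\neq0\}.
\]

\emph{Step 1: a Galois invariant tower.} Let $\mathcal M$ be the maximal abelian pro-$\ell$ quotient of the kernel of $\pi_1(X)\to T$. It is a finitely generated $\ZZ_\ell[[T]]$-module. For $\xi\neq1$ the groups $H^i(T,\xi)$ vanish, so $H^1(\pi_1(X),\xi)=\Hom_T(\mathcal M,\xi)$. Thus $J$ consists of $1$ and the zeros of the annihilator of $\mathcal M$. It is therefore a finite union of flats.

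The number $b_\ell(X_n)$ is the sum of $\dim H^1(\pi_1(X),\xi)$ over the characters $\xi$ of $\Gal(X_n/X)$. So one of these flats has infinite intersection with $\widehat{T/\ker\chi}\cong\QQ_\ell/\ZZ_\ell$, and hence contains this group. Choose a direct summand $T_0\subset\ker\chi$ which is minimal subject to $\widehat{T/T_0}\subset J$.

A divisible group covered by finitely many cosets lies in one of them, by B.~H.~Neumann's lemma. So only finitely many summands are minimal with this property. Take a finitely generated field $k_0\subset k$ over which $X$, a base point and $\alpha$ are defined. Its Galois group acts on $\pi_1(X)$ and preserves $J$. After a finite extension of $k_0$, it therefore preserves $T_0$. By the second result above there is $e\in\End(A)\otimes\QQ_\ell$ with kernel $T_0\otimes\QQ_\ell$. After scaling $e$, we can write
\[
e=c_1f_1+\dots+c_mf_m,\qquad f_i\in\End(A),
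\]
with $c_1,\dots,c_m\in\ZZ_\ell$ linearly independent over $\QQ$. Put $B=A^m$ and $a=(f_1,\dots,f_m)\circ\alpha$. The kernel of $a_*$ maps into $T\cap\ker e=T_0$, so $\chi$ vanishes on it.

Let $A_n\to A$ be the \'etale isogeny of $\ell$-power degree with Tate module $T_n=T_0+\ell^nT$, for $n\geq1$, and let $Y_n=X\times_AA_n$. This is a connected cover of $X$ of degree $d_n\to\infty$. All the characters of its Galois group are in $J$, so
\begin{equation}\label{eq:lower}
\dim H^1(Y_n,\FF_\ell)\geq b_\ell(Y_n)\geq d_n.
\end{equation}

\emph{Step 2: small endomorphisms.} Let $\mathbf c=(c_1,\dots,c_m)$ and
\[
\Lambda_n=\ZZ[1/\ell]^m\cap\left(\ZZ_\ell^m+\ell^{-n}\ZZ_\ell\,\mathbf c\right).
\]
For $x\in\Lambda_n$, the element $\sum x_if_i$ lies in $\End(A)\otimes\ZZ_\ell+\ell^{-n}\ZZ_\ell\,e$, so it maps $T_n$ into $T$. Hence it defines a homomorphism $A_n\to A$.

The increasing union of the $\Lambda_n$ is dense in $\RR^m$. Indeed, it contains $\ZZ^m$, and a character $y\in\ZZ^m$ of $\RR^m/\ZZ^m$ which is trivial on it satisfies $y\cdot\mathbf c\in\ell^n\ZZ_\ell$ for all $n$. Then $y\cdot\mathbf c=0$, and so $y=0$.

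We can therefore find $u\in\mathrm{GL}_m(\QQ)\subset\End(B)\otimes\QQ$ of arbitrarily small norm whose rows lie in $\Lambda_n$ for all large $n$. These rows define a homomorphism $A_n\to B$, and so a morphism $a':Y_n\to B$ as in Lemma~\ref{lem:small}. If $\dim a(X)\geq2$, that lemma and \eqref{eq:lower} give $d_n\leq2+C\|u\|^2d_n$ for all large $n$. This is false when $C\|u\|^2<1$. \qed

\subsection{Proof of Theorem~\ref{thm:tower} for $\ell=p$}
For a smooth projective variety $Y$, the number $\dim H^1(Y,\FF_p)$ is the \emph{stable rank} of Frobenius on $H^1(Y,\cO_Y)$, that is, the dimension of the image of its high powers. By hypothesis it is unbounded for $Y=X_n$. We write $Y^{(j)}$ for the base change of $Y$ by the $j$-th power of the Frobenius of $k$.

Let $A$ be the Albanese variety of $X$ and $A^\vee$ its dual. Recall the functorial isomorphism
\[
H^1(A,\ZZ/p^n)=\Hom(\mu_{p^n},A^\vee).
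\]
It sends a torsor to its sheaf of functions, viewed as a line bundle on $A\times\mu_{p^n}$, where $\mu_{p^n}=\Spec k[\ZZ/p^n]$. Thus $\chi$ gives compatible homomorphisms $\mu_{p^n}\to A^\vee$. These amount to a point $\iota:\Spec R\to A^\vee$, where $R=k[[t]]$ and $\mu_{p^n}=\Spec R/t^{p^n}$.

The schematic closure of the image of $\iota$ is integral. It is also the smallest closed subscheme containing the images of all the $\mu_{p^n}$, so it is a subgroup. Hence it is an abelian subvariety $B^\vee\subset A^\vee$, of some dimension $g\geq1$. Let $a:X\to A\to B$ be the dual map. By functoriality, $\chi$ comes from $\pi_1(B)$. We have to show that $\dim a(X)\leq1$.

We identify the points of $B^\vee$ with line bundles on $X$. For $P\in B^\vee(k)$, let
\[
\Phi_j(P):H^1(X,P)\longrightarrow H^1(X,P^{p^j})
\]
be the semilinear map induced by the $j$-th power of Frobenius. Its linearization is the pull-back of classes in $H^1(X^{(j)},P^{(j)})$ by the relative Frobenius $\varphi:X\to X^{(j)}$. By generic base change, its rank has a constant value $r_j$ on a dense open subset of $B^\vee$. This value is also the rank of the pull-back at the generic point of $(B^\vee)^{(j)}$. Clearly $r_{j+1}\leq r_j$.

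\emph{Step 1: $r_j\geq1$ for all $j$.} Let $\cP$ be the line bundle on $X^{(j)}_R$ given by the twist of $\iota$. Consider the morphism of perfect complexes of $R$-modules
\[
\mathcal K'=R\Gamma(X^{(j)}_R,\cP)\longrightarrow\mathcal K=R\Gamma(X_R,\varphi^*\cP).
\]
The generic point of $\Spec R$ maps to that of $(B^\vee)^{(j)}$. So if $r_j=0$, the image of $H^1(\mathcal K')$ in $H^1(\mathcal K)$ is torsion. By the universal coefficient sequence, the image of
\[
H^1(\mathcal K'\otimes^L R/t^{p^n})\longrightarrow H^1(\mathcal K\otimes^L R/t^{p^n})
\]
then has length at most the sum of the lengths of the torsion of $H^1(\mathcal K)$ and of $H^2(\mathcal K')$, for every $n$. Since $X_n\to X$ is \'etale, we have $X_n=X_n^{(j)}\times_{X^{(j)}}X$. So the last map is the relative Frobenius $H^1(X_n^{(j)},\cO)\to H^1(X_n,\cO)$. Its rank is at least $\dim H^1(X_n,\FF_p)$, which is unbounded. This is a contradiction.

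\emph{Step 2: covers of degree prime to $p$.} Choose $j$ such that $r_j=r_{j+1}=:r$. Let $\Omega\subset B^\vee$ be a dense open set on which both $\Phi_j$ and $\Phi_{j+1}$ have rank $r$. Put $N=p^f-1$, and call $P\in B^\vee[N]$ \emph{regular} if all the bundles $P_i=P^{p^i}$, $i\in\ZZ/f$, lie in $\Omega$.

For regular $P$, let $W_i\subset H^1(X,P_i)$ be the image of $\Phi_j(P_{i-j})$. It has dimension $r$. Frobenius maps $W_i$ onto the image of $\Phi_{j+1}(P_{i-j})$, which has dimension $r$ and lies in $W_{i+1}$. So Frobenius maps $W_i$ bijectively onto $W_{i+1}$.

Let $Y_N\to X$ be the pull-back by $a$ of multiplication by $N$ on $B$. It is connected of degree $N^{2g}$, and
\[
H^1(Y_N,\cO)=\bigoplus_{P\in B^\vee[N]}H^1(X,P),
\]
with Frobenius acting through the maps $\Phi_1(P)$. Since $r\geq1$, the number $\dim H^1(Y_N,\FF_p)$ is at least the number of regular points.

A fixed subvariety of $B^\vee$ of dimension $z$ contains $O(N^{2z})$ points of $B^\vee[N]$. To see this, intersect it with the pull-backs under multiplication by $N$ of $z$ general hyperplane sections through the origin. So there are only $O(fN^{2g-2})$ points which are not regular, and
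\[
\dim H^1(Y_N,\FF_p)\geq(1-o(1))N^{2g}\qquad\text{as }f\to\infty.
\]
If $\dim a(X)\geq2$, then Lemma~\ref{lem:small} with $u=1/N$ bounds the left side by $O(N^{2g-2})$. This is a contradiction. \qed

\subsection{Proof of Theorem~\ref{thm:pencil}}
Let $\bar U$ be a normal projective compactification of $U$, and let $D_1,\dots,D_\nu$ be the prime divisors contained in $\bar U\setminus U$. If $\ell=p$, then $\bar U=U$. For an open subgroup $H\subset\Delta$, let $U_H\to U$ be the corresponding cover and $\bar U_H$ the normalization of $\bar U$ in it. Let $V_H\subset\Hom(H,\QQ_\ell)$ be the subspace of classes which vanish on the inertia groups of all the boundary divisors of $\bar U_H$.

\emph{Step 1: the spaces $V_H$ grow linearly.} Let $I_i\subset\Delta$ be an inertia group of $D_i$. If $I_i$ is finite, the divisors over $D_i$ impose no condition. Otherwise each of them imposes at most one linear condition, since $\ell\neq p$ and so the maximal pro-$\ell$ quotient of its inertia group is procyclic. For normal $H$ there are at most $[\Delta:H]/[I_i:I_i\cap H]$ divisors over $D_i$. So we can choose an open normal subgroup $H_0$ of $\Delta$ inside $\Delta_0$ such that at most $\frac c2[\Delta:H_0]$ divisors of $\bar U_{H_0}$ lie over the $D_i$ with $I_i$ infinite. In a further cover this number is multiplied at most by the degree. Hence
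\begin{equation}\label{eq:V}
\dim V_H\geq\tfrac c2\,[\Delta:H]\qquad\text{for all open }H\subset H_0.
\end{equation}

\emph{Step 2: extension of classes.} Let $X\to\bar U_H$ be an alteration with $X$ smooth and projective. We claim that $V_H$ injects into $H^1(X,\QQ_\ell)$. This is clear if $\bar U=U$, so let $\ell\neq p$. Let $U'\subset X$ be the preimage of $U_H$, and let $E_i$ be the prime divisors in $X\setminus U'$. Ignoring Tate twists, there is an exact sequence
\[
0\to H^1(X,\QQ_\ell)\to H^1(U',\QQ_\ell)\to\bigoplus\QQ_\ell\,E_i\to H^2(X,\QQ_\ell).
\]
The space $V_H$ injects into $H^1(U',\QQ_\ell)$, and the residue of a class in $V_H$ involves only divisors contracted by $X\to\bar U_H$. These are numerically independent by the negativity lemma. So the residue is zero, which proves the claim.

\emph{Step 3: a map to a curve.} By \cite{dJ} there is such an alteration $X$ of $\bar U_{H_0}$. Let $\Delta'\subset H_0$ be the image of $\pi_1(U')$. It is open, and $X$ is also an alteration of $\bar U_{\Delta'}$. By \eqref{eq:V} there is $\chi\in V_{\Delta'}$ with image $\ZZ_\ell$, and by Step 2 it defines an epimorphism $\pi_1(X)\to\ZZ_\ell$. The associated cover $X_n$ is an alteration of $\bar U_H$ for $H=\chi^{-1}(\ell^n\ZZ_\ell)$. By Step 2 and \eqref{eq:V}, $b_\ell(X_n)$ is unbounded. Theorem~\ref{thm:tower} gives, after restriction, an admissible map $F':U'\to S'$ such that $\chi$ vanishes on the image $N$ of $N_{F'}$ in $\Delta'$.

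\emph{Step 4: $N$ is finite.} We adapt a familiar argument for $L^2$-Betti numbers (compare \cite{Lu}). The subgroup $N$ is normal in $\Delta'$. Let $d$ be the number of generators of $\Delta'$. If $N$ is infinite, choose an open normal subgroup $H\subset\Delta'$ with $m=[N:N\cap H]>d/c$. For $n\geq1$ put $H_n=H\cap\chi^{-1}(\ell^n\ZZ_\ell)$, so that $N\cap H_n=N\cap H$. The group $H_nN/N$ has index $[\Delta':H_n]/m$ in $\Delta'/N$. Hence
\[
c\,[\Delta':H_n]\leq b_\ell(H_n)\leq b_\ell(N\cap H)+\frac dm\,[\Delta':H_n].
\]
The group $N\cap H$ is a quotient of the fundamental group of a finite \'etale cover of the geometric generic fiber of $F'$, which is projective if $\ell=p$. So $b_\ell(N\cap H)$ is finite, and we reach a contradiction as $n\to\infty$.

The theorem now follows from Lemma~\ref{lem:descent}. \qed

\subsection{Proof of Corollary~\ref{cor:amalgam}}
Choose $\ell\in\Sigma$, different from $p$ if possible. Let $M\subset\Delta$ be an open normal subgroup, and let $\bar G_i$ be the image of $G_i$ in $\Delta/M$. Take $M$ so small that $[\bar G_1:\bar G_0]\geq2$ and $[\bar G_2:\bar G_0]\geq3$. The projection $\Delta\to\Delta/M$ factors through an epimorphism onto the pro-$\Sigma$ completion $\Delta_M$ of the discrete amalgam $\bar G_1*_{\bar G_0}\bar G_2$.

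The kernel of $\bar G_1*_{\bar G_0}\bar G_2\to\Delta/M$ acts freely on the Bass--Serre tree. The quotient is a finite connected graph $\mathcal G$, all of whose vertices have valence at least two and some at least three. So the kernel $R$ of $\Delta_M\to\Delta/M$ is a free pro-$\Sigma$ group of finite rank at least two. By Schreier's formula, Theorem~\ref{thm:pencil} applies to $\Delta_M$. It gives an admissible map $F$ such that $N_F$ has finite image $N$ in $\Delta_M$. By uniqueness, $F$ does not change when $M$ shrinks.

The normal subgroups $N$ and $R$ meet trivially, since $R$ is torsion-free, so they commute. Hence the image of $N$ in $\Delta/M$ acts trivially on $H_1(\mathcal G,\ZZ)$. An automorphism of a finite connected graph with no leaves and with first Betti number at least two is determined by its action on homology. So this image acts trivially on $\mathcal G$, and it lies in the edge stabilizer $\bar G_0$. Thus $\rho(N_F)\subset G_0M$ for all small $M$, and $\rho(N_F)\subset G_0$. \qed

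\section{Main theorem}\label{sec:main}

\subsection{Preparation lemmas}
We first decide which curves can appear.

\begin{lemma}\label{lem:curves}
Let $S$ be a smooth curve and let $\Sigma\neq\{p\}$. If $S$ is projective or if $p\in\Sigma$, then $\pi_1(S)^\Sigma$ has no free generator. If $p>0$, then the profinite group $\pi_1^t(S)$ has no free generator.
\end{lemma}

\begin{proof}
Let $H$ be the group in question, and take $\Sigma$ to be the set of all primes in the tame case. Suppose that $H=\Fr_1\amalg H'$, and let $t$ generate $\Fr_1$. Fix $\ell\in\Sigma\setminus\{p\}$, and define $\tau\in H^1(H,\FF_\ell)$ by $\tau(t)=1$ and $\tau(H')=0$.

For any $\phi\in H^1(H,\FF_\ell)$, the homomorphism $(\tau,\phi)$ lifts to the Heisenberg group over $\FF_\ell$, because it does so on each free factor. So $\tau\cup\phi=0$. If $S$ is projective, this contradicts Poincar\'e duality.

Now let $S$ be affine, with smooth completion $\bar S$. By Lemma~\ref{lem:kurosh} we may pass to a cover, and so assume that $\bar S$ has genus at least two. For $\pi_1(S)^\Sigma$ an Artin--Schreier cover achieves this. In the tame case such a cover exists unless $S$ is $\Aff^1$ or $\GG_m$, and the tame groups of these curves have no quotient of order $p$.

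The number of punctures of the cover attached to an open subgroup $H_1\subset H$ depends only on the isomorphism class of $H_1$. In the tame case this is the main theorem of \cite{Ta2}. In the other case we repeat the argument of \cite{Ta1}, which involves only the primes $p$ and $\ell$. By the Riemann--Hurwitz formula, a normal subgroup $H_2\subset H_1$ of index $p$ gives a cover unramified at the punctures if and only if $b_\ell(H_2)-1=p(b_\ell(H_1)-1)$. Counting such subgroups determines the $p$-rank $\gamma(H_1)$ of the completed curve. For any normal subgroup $H_2$ of index $p$, the Deuring--Shafarevich formula
\[
\gamma(H_2)-1=p(\gamma(H_1)-1)+(p-1)\beta
\]
then determines the number $\beta$ of branch points. The maximum of $\beta$ is the number of punctures, since some regular function has poles of order prime to $p$ at all of them.

A cover of $S$ extends to an \'etale cover of $\bar S$ if and only if it multiplies the number of punctures by its degree. Hence every automorphism of $H$ descends to $\pi_1(\bar S)^{\{\ell\}}$, a pro-$\ell$ surface group. In particular it preserves $V=H^1(\bar S,\FF_\ell)$, and it multiplies the symplectic cup product form $\omega$ on $V$ by a scalar.

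For $h\in H'$, consider the automorphism which sends $t$ to $th$ and fixes $H'$. It acts by $\phi\mapsto\phi+\lambda_h(\phi)\tau$, where $\lambda_h(\phi)=\phi(h)$. The common kernel of the $\lambda_h$ on $V$ is $V\cap\FF_\ell\tau$. So they span a space of linear forms of dimension at least $\dim V-1\geq3$, and it follows that $\tau\in V$. Our automorphism sends $\omega$ to $\omega+\lambda_h\wedge\omega(\tau,\cdot)$. The second term has rank at most two and is a multiple of $\omega$, so it vanishes. Thus all the $\lambda_h$ are proportional to $\omega(\tau,\cdot)$, a contradiction.
\end{proof}

The groups $\Fr_1$ and $C_2\amalg C_2$ are not covered by Corollary~\ref{cor:amalgam}. For them we need the following.

\begin{lemma}\label{lem:unit}
Let $U$ be a smooth variety with $b_\ell(U)=1$ for some $\ell\neq p$. Then there is a non-constant morphism $U\to\GG_m$.
\end{lemma}

\begin{proof}
By the Kummer sequence, $b_\ell(U)$ is the sum of the ranks of $\cO(U)^*/k^*$ and $T_\ell\Pic(U)$. The class group of a normal projective compactification of $U$ is an extension of a finitely generated group by the points of an abelian variety $P$. The group $\Pic(U)$ is its quotient by a finitely generated subgroup. So $b_\ell(U)\geq2\dim P$, which forces $P=0$. Then $\Pic(U)$ is finitely generated and $T_\ell\Pic(U)=0$.
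\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
If $\Pi$ is neither $\Fr_1$ nor $C_2\amalg C_2$, Corollary~\ref{cor:amalgam} with $G_0=1$ gives an admissible map $F$ such that $N_F$ dies in $\Pi$. This means that $F_*$ is an isomorphism.

In the two remaining cases $\Sigma\neq\{p\}$, and $U$ has an \'etale cover $U'$ with $\pi_1(U')^\Sigma=\Fr_1$ open in $\Pi$. Lemma~\ref{lem:unit} gives a non-constant morphism $U'\to\GG_m$, so the induced homomorphism $\Fr_1\to\pi_1(\GG_m)^\Sigma$ has open image. This excludes $p\in\Sigma$, since the target is then not finitely generated. So the target is $\Fr_1$, and the homomorphism is injective. Lemma~\ref{lem:descent} now gives $F$ such that the image of $N_F$ in $\Pi$ is a finite normal subgroup. Such a subgroup is trivial in both groups. In all cases $F$ is unique by Lemma~\ref{lem:descent}.

If $\Sigma=\{p\}$, then $S$ is projective, and (ii) is Lemma~\ref{lem:orb}(4). Suppose that $\Sigma\neq\{p\}$. By Lemmas~\ref{lem:orb}(2) and~\ref{lem:kurosh}, there is a finite cover $S_H\to S$ such that $\pi_1(S_H)^\Sigma$ has a free generator. By Lemma~\ref{lem:curves}, $S$ is affine and $p\notin\Sigma$. So (i) is Lemma~\ref{lem:orb}(3).

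For the converse, take $S$ to be $\Aff^1$ minus $2g+n$ points in case (i), and an ordinary curve of genus $\gamma$ in case (ii). Every finite $p$-group is a Galois group over $k((t))$, because the maximal pro-$p$ Galois group of this field is free of infinite rank. So the proof of Lemma~\ref{lem:orb} exhibits the given group as the pro-$\Sigma$ group of the covers of $S$ with ramification bounded by prescribed local extensions at $s$ points. Choose a finite quotient $G$ into which the finite factors inject, and let $S'\to S$ be the corresponding cover. By Serre's construction \cite{Se}, $G$ acts freely on a simply connected smooth projective variety $W$. Since $\pi_1(S'\times W)=\pi_1(S')$, the smooth variety $(S'\times W)/G$ has the required group. \qed

\begin{exam}\label{ex:sharp}
Let $\Sigma=\{p\}$. We show that each of the additional hypotheses in Theorem~\ref{thm:main} is needed.

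The group $\pi_1(\Aff^2)^\Sigma$ is free of infinite rank, by Artin--Schreier theory. If $Z$ is a general fiber of an admissible map $F$ on $\Aff^2$, then $H^1(\Aff^2,\FF_p)$ maps onto $H^1(Z,\FF_p)\neq0$. Classes coming from $\pi_1^{\orb}(F)$ vanish on $Z$, so $F_*$ is not an isomorphism.

Next, let $A$ be a simple abelian surface of $p$-rank one \cite{LO}. It has group $\Fr_1$ and no non-constant morphism to a curve. For $p=2$, let $C_2$ act on $A$ by $-1$, and freely on $W$ as above. Then $(A\times W)/C_2$ has group $C_2\amalg C_2$. A map $F$ as in the theorem would induce a map from $A\times W$ onto a curve of positive genus, and there is none.
\end{exam}

\subsection{Extension to tame fundamental groups}
We call a finite \'etale cover of $U$ \emph{tame} if it is tamely ramified at every divisorial valuation of $k(U)/k$. This is the usual notion when $U$ is the complement of a normal crossings divisor in a smooth projective variety \cite{KS}.

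\begin{proof}[Proof of Theorem~\ref{thm:never}]
Let $\Sigma$ be the set of all primes. The claim for $\pi_1(U)$ is part of Theorem~\ref{thm:main}. Suppose that $\Pi=\pi_1^t(U)$ is a non-trivial free product.

First assume that $\Pi\not\cong C_2\amalg C_2$. By Corollary~\ref{cor:amalgam} there is an admissible map $F:U\to S$ such that $\Pi=\Gal(M/k(S))$, where $M$ is the union of the Galois extensions inducing tame \'etale covers of $U$. As in Lemma~\ref{lem:orb}, the inertia groups over $S$ are finite, and almost all are trivial. The valuation of a puncture of $S$ extends to a divisorial valuation of $k(U)$, which is tamely ramified in $k(U)M$. So the wild inertia groups at the punctures are finite too. Let $H\subset\Pi$ be an open normal subgroup which meets all these finite groups trivially and has a free generator. Then $M$ is a union of tame \'etale covers of $S_H$. Conversely, every such cover induces a tame \'etale cover of $U$. Hence $H=\pi_1^t(S_H)$, contrary to Lemma~\ref{lem:curves}.

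If $\Pi\cong C_2\amalg C_2$, then a double cover $U'$ has $\pi_1^t(U')=\widehat\ZZ$. By \cite[Theorem 7.3]{dJ} there is a smooth projective variety $X$ with an action of a finite group $G$ such that $k(X)^G$ is a finite, purely inseparable extension of $k(U')$. The quotient $\widehat\ZZ\to\ZZ_p$ is unramified at all divisorial valuations, so $H^1(X,\QQ_p)^G\neq0$ by purity. Therefore $\sum_{\sigma\in G}\sigma$ is a non-zero endomorphism of the Albanese variety of $X$, and $\dim H^1(X,\QQ_\ell)^G\geq2$ for $\ell\neq p$. These classes descend to the Galois group of $k(U')$. They vanish on open subgroups of all divisorial inertia groups, and hence on the whole of these groups. By purity $b_\ell(U')\geq2$, a contradiction.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Complex varieties}
For $k=\CC$, we write $\pi_1^{\rm top}$ for the discrete fundamental group. As in \cite{CE}, $S_{(n+1,\bar m)}$ denotes a curve with $n+1$ punctures and orbifold points of orders $\bar m=(m_1,\dots,m_s)$.

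\begin{cor}\label{cor:complex}
Let $U$ be a smooth complex variety such that the profinite completion of $\Gamma=\pi_1^{\rm top}(U)$ is $\widehat\ZZ$ or a non-trivial free profinite product. Then there is an admissible map $F:U\to S_{(n+1,\bar m)}$, where $n\geq0$ and $\bar m$ lists the multiplicities of the multiple fibers, such that the induced epimorphism from $\Gamma$ to the discrete orbifold group has as its kernel the intersection of the subgroups of finite index of $\Gamma$. In particular, it is an isomorphism if $\Gamma$ is residually finite.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:main} to the set of all primes. The epimorphism becomes an isomorphism on profinite completions, and its target is residually finite.
\end{proof}

\begin{rem}
An infinite, finitely generated free product of cyclic groups satisfies these hypotheses and is residually finite. By uniqueness of free decompositions, we obtain parts (i) and (ii) of \cite[Theorem 1.3]{CE}. Part (iii) there concerns the meridians of the boundary divisor, and these can be read off from $F_*$. A horizontal component has trivial meridian. For a component of multiplicity $a$ in the completed fiber over $P$, the meridian maps to the $a$-th power of a loop around $P$. If $P$ is an orbifold point, this is trivial only when the order of $P$ divides $a$.

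Without residual finiteness the kernel can be infinite. It suffices to multiply a hyperbolic affine curve by one of the surfaces of Hu and Wu \cite{HW}, whose fundamental groups are infinite and have no non-trivial finite quotients.
\end{rem}

\subsection{Curves in $\PP^2$}

\begin{proof}[Proof of Corollary~\ref{cor:plane}]
Let $F:\PP^2\setminus D\to S$ be given by Theorem~\ref{thm:main}(i). The affine curve $S$ is rational, and it has no non-constant units because $D$ is irreducible. So $S=\Aff^1$. Since the group is infinite, at least two of the $m_i$ are greater than one. Call two of them $a$ and $b$, and place the corresponding fibers over $0$ and $1$. Write $F=P/h^e$ with $e\geq1$ and $h\nmid P$. Then $P=f^a$ and $h^e-P=g^b$ for coprime forms $f$ and $g$.

Let $k=\CC$. The map $F$ extends to the complement of a finite set in $\PP^2$, with a fiber of multiplicity $e$ over $\infty$. This complement is simply connected, so the orbifold group of the extension is trivial. A sphere with three or more orbifold points has a non-trivial orbifold group. Hence $e=1$ and there are no further multiple fibers.
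\end{proof}

\end{document}
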